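\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dvd}{\mathrm{dvd}}
\newcommand{\out}{\bar\ell}
\newcommand{\eps}{\varepsilon}

\title{Optimization of Bootstrapping by Counting the Noise Removed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a circuit is evaluated under fully homomorphic encryption, the noise in the ciphertexts must be kept at level at most $L$ by an expensive operation called bootstrapping. Benhamouda, Lepoint, Mathieu, and Zhou proved that the minimum number of bootstrappings can be approximated within a factor $L$ in polynomial time. They solve a linear program with exponentially many constraints, round it at random with the help of a dynamic program, and then derandomize.

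We give a half-page proof of their theorem. We minimize the total amount of noise removed, rather than the number of places where it is removed. This is a linear program of linear size with integral extreme points, and the two objectives differ by a factor of at most $L$. We also shorten the reduction behind the matching hardness result.

\medskip\noindent
\textbf{Keywords.} bootstrapping, DAG, approximation algorithms, difference constraints, time--cost tradeoff
\end{abstract}

\section{Introduction}

Picture a circuit in which noise builds up from gate to gate and must never exceed a level~$L$. We may \emph{bootstrap} the output of a gate, which resets its noise to zero, and we would like to do so as rarely as possible. Suppose now that the price is changed: we may remove any part of the noise at a gate, and we pay for each unit removed.

For example, in a chain of seven gates that each add one unit, with $L=3$, four units have to be removed. A bootstrapping removes at most three units, so at least two bootstrappings are needed. In the other direction, a plan that removes four whole units touches at most four gates, and it is enough to bootstrap those. The same two comparisons hold in every circuit, and the problem with the new price can be solved exactly. This is our entire argument.

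\subsection{Motivation}

Fully homomorphic encryption, first constructed by Gentry~\cite{Gen}, allows a circuit to be evaluated on encrypted inputs. Ciphertexts carry noise, and decryption fails if there is too much of it. In a common model, an addition gate passes on the larger noise level of its two inputs, and a multiplication gate passes on that level plus one. Bootstrapping is far slower than either gate, which makes its placement worth optimizing.

Lepoint and Paillier~\cite{LP} approached the placement problem through Boolean satisfiability. Paindavoine and Vialla~\cite{PV} solved the case $L=1$ by a minimum cut, proved NP-hardness for $L\ge2$, and experimented with mixed integer programming. Benhamouda, Lepoint, Mathieu, and Zhou~\cite{BLMZ} then gave an $L$-approximation algorithm and a matching lower bound. We know of no other published proof of their approximation theorem.

\subsection{Problem Formulation}

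An instance of the \emph{bootstrap problem}~\cite{BLMZ} consists of an integer $L\ge1$ and a directed acyclic graph (DAG) $G=(V,E)$, with parallel edges allowed. Each vertex is \emph{white} (an input, of indegree~0), \emph{blue} (an addition, of indegree~2), or \emph{red} (a multiplication, of indegree~2). Put $r_v=1$ if $v$ is red and $r_v=0$ otherwise.

Given a set $S\subseteq V$ of \emph{marked} vertices, the \emph{level} $\ell_S(v)$ of a vertex and the level $\out_S(v)$ that it passes on are defined in topological order by
\begin{equation}\label{eq:level}
\ell_S(v)=r_v+\max_{(u,v)\in E}\out_S(u),
\qquad
\out_S(v)=\begin{cases}0&\text{if }v\in S,\\ \ell_S(v)&\text{if }v\notin S,\end{cases}
\end{equation}
where an empty maximum is $0$. The set $S$ is \emph{feasible} if $\ell_S(v)\le L$ for all $v\in V$; for instance, $V$ is feasible. We write $\OPT$ for the smallest size of a feasible set.

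\subsection{Results}

Our main contribution is a new proof of the following theorem.

\begin{theorem}[approximation algorithm~\cite{BLMZ}]\label{thm:approx}
A deterministic polynomial-time algorithm finds, for every $L\ge1$ and every instance $(L,G)$, a feasible set of size at most $L\cdot\OPT$.
\end{theorem}

The proof is in Section~\ref{sec:approx}. Its only outside ingredient is that an explicitly given linear program (LP) can be solved in polynomial time.

\begin{theorem}[hardness of approximation~\cite{BLMZ}]\label{thm:hard}
Assume the Unique Games Conjecture. For every fixed integer $L\ge2$ and every $\eps>0$, approximating the bootstrap problem within a factor $L-\eps$ is NP-hard.
\end{theorem}

The proof is in Section~\ref{sec:hard}. Like the original one, it rests on a theorem of Svensson~\cite{Sve}; here we simplify only the reduction.

\medskip
The proof of Theorem~\ref{thm:approx} in~\cite{BLMZ} first characterizes feasible sets as those that hit every path of a certain kind, and writes one LP constraint for each such path. A dynamic program computes $L+1$ distance functions, which provide a separation oracle for the LP and guide a rounding at a random threshold. The rounding is then derandomized. Our proof needs none of these steps. We write the recursion~\eqref{eq:level} directly as an LP and mark every vertex at which an optimal extreme point removes some noise.

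\begin{remark}
The proof in~\cite{BLMZ} also shows that its output is within a factor $L$ of the value of the path LP. So is ours; see Appendix~\ref{app}, which neither theorem uses.
\end{remark}

\subsection{Discussion of the Model}

\paragraph{Indegrees.} Section~\ref{sec:approx} never uses that gates have only two inputs.

\paragraph{Costs.} If bootstrapping $v$ has a rational cost $c_v\ge0$, multiply the term of $v$ in the objective function by $c_v$. The same proof then gives an $L$-approximation of the minimum cost.

\subsection{Other Related Work}

The closest idea comes from project scheduling. Fulkerson~\cite{Ful} and Kelley~\cite{Kel} showed that the time--cost tradeoff problem with linear costs can be solved by network flows. Skutella~\cite{Sku} used the integral optima of this linear problem to approximate the discrete one, obtaining a factor $l$ when all durations lie in $\{0,\dots,l\}$ (see also~\cite{DHV}). We carry that principle over to bootstrapping. Noise plays the role of time, and a bootstrapping acts as an activity of nonpositive duration, which moves the clock back but never below zero.

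The integrality of systems of difference constraints (Lemma~\ref{lem:int}) is classical~\cite{HK,Sch}; we include the short proof. Nor do we claim novelty for modeling bootstrap placement by a mathematical program, which is done for example in~\cite{PV,Orbit}. What we add is the observation that the compact program below already yields the optimal factor~$L$.

\section{Approximation Algorithm}\label{sec:approx}

We state the algorithm in Section~\ref{sec:algo} and prove Theorem~\ref{thm:approx} in Section~\ref{sec:analysis}.

\subsection{Algorithm}\label{sec:algo}

Each vertex $v$ has two variables: $a_v$ bounds its noise before any removal, and $b_v$ bounds the noise that it passes on. The LP in Algorithm~\ref{alg} is bounded, and it is feasible (take $a_v=1$ and $b_v=0$ for all $v$), so it has an optimal extreme point.

\begin{algorithm}[ht]
\caption{$L$-approximation for the bootstrap problem}\label{alg}
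\begin{algorithmic}[1]
\State Compute an optimal extreme point $(a,b)$ of the LP
\begin{align*}
\min\quad&\sum_{v\in V}(a_v-b_v)\\
\text{s.t.}\quad&a_v\ge b_u+r_v&&\forall (u,v)\in E,\\
&0\le b_v\le a_v\le L&&\forall v\in V.
\end{align*}
\State Return $S=\{v\in V: b_v<a_v\}$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}\label{sec:analysis}

\paragraph{Analysis of Correctness.}
We show by induction in topological order that
\[
\ell_S(v)\le a_v\quad\text{and}\quad\out_S(v)\le b_v\qquad\text{for all }v\in V.
\]
If $v$ is white, then $\ell_S(v)=0\le a_v$. Otherwise $\ell_S(v)\le r_v+\max_{(u,v)\in E}b_u\le a_v$, by the induction hypothesis and the edge constraints. For the second inequality, if $v\in S$ then $\out_S(v)=0\le b_v$, and if $v\notin S$ then $\out_S(v)=\ell_S(v)\le a_v=b_v$. Since $a_v\le L$ for all $v$, the set $S$ is feasible.

\paragraph{Analysis of Quality of Approximation.}
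Let $S^*$ be a feasible set of size $\OPT$. By~\eqref{eq:level}, the values $a^*_v=\ell_{S^*}(v)$ and $b^*_v=\out_{S^*}(v)$ satisfy the constraints of the LP. The difference $a^*_v-b^*_v$ is zero outside $S^*$ and at most $L$ on $S^*$. By Lemma~\ref{lem:int} below, $a_v-b_v\ge1$ for every $v\in S$. Hence
\[
|S|\;\le\;\sum_{v\in V}(a_v-b_v)\;\le\;\sum_{v\in V}(a^*_v-b^*_v)\;\le\;L\cdot\OPT .
\]

\begin{lemma}\label{lem:int}
Every extreme point $z=(a,b)$ of the LP is integral.
\end{lemma}

\begin{proof}
Let $d$ be the $0/1$ vector indicating the non-integer coordinates of $z$. Each constraint compares one variable, or the difference of two variables, with an integer. So a constraint that is tight at $z$ involves either only integer coordinates, or the difference of two non-integer coordinates. In both cases it stays tight when a multiple of $d$ is added to $z$. The other constraints have slack, so $z+\eta d$ and $z-\eta d$ both satisfy all constraints for small $\eta>0$. As $z$ is extreme, $d=0$.
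\end{proof}

\paragraph{Analysis of Running Time.}
The LP has $2|V|$ variables and $|E|+3|V|$ constraints. An optimal extreme point of a feasible, bounded, rational LP can be computed deterministically in time polynomial in its encoding length~\cite[Chapters~13--14]{Sch}. The running time is therefore polynomial in $|V|$ and $\log L$. This completes the proof of Theorem~\ref{thm:approx}.\qed

\section{Hardness of Approximation}\label{sec:hard}

Fix $L\ge2$. For a DAG $H=(V_H,E_H)$, let $\dvd(H)$ be the smallest size of a set $D\subseteq V_H$ such that $H-D$ has no directed path on $L$ vertices. Computing it is the \emph{DAG Vertex Deletion} problem.

\begin{lemma}[{Svensson~\cite[Theorem~1.1 and the comment following it]{Sve}}]\label{lem:sve}
Assume the Unique Games Conjecture.\footnote{A proof of the conjecture has recently been announced~\cite{OAI}. We do not rely on it.} For every $\delta>0$, it is NP-hard to distinguish DAGs $H$ with $\dvd(H)\le(1/L+\delta)|V_H|$ from those with $\dvd(H)\ge(1-\delta)|V_H|$.
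\end{lemma}

\begin{lemma}\label{lem:red}
From a DAG $H$ one can build in polynomial time an instance $(L,G)$ of the bootstrap problem with $\OPT=\dvd(H)$.
\end{lemma}

Theorem~\ref{thm:hard} follows by choosing $\delta$ so small that $(L-\eps)(1/L+\delta)<1-\delta$. The construction below is that of~\cite{BLMZ}, applied uniformly to all indegrees. We split $G$ into disjoint gadgets, one for each vertex of $H$, which removes the need for their exchange argument.

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Let $v\in V_H$ have direct predecessors $u_1,\dots,u_k$ in $H$, where $k\ge0$. The \emph{gadget} of $v$ is a directed path
\[
w_0\to w_1\to\dots\to w_k\rightrightarrows v\rightrightarrows v'
\]
whose last two edges are doubled and whose vertices other than $v$ are new. The vertex $w_0$ is white, $w_1,\dots,w_k$ are blue, and $v,v'$ are red. The graph $G$ consists of all the gadgets together with, for each $v$, the edges $(u_i,w_i)$ for $1\le i\le k$. The indegrees are as required, and listing the gadgets in a topological order of $H$ shows that $G$ is acyclic. By~\eqref{eq:level}, if $S$ contains none of $w_0,\dots,w_k$, then
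\begin{equation}\label{eq:gadget}
\ell_S(v)=1+\max_{1\le i\le k}\out_S(u_i),\qquad
\ell_S(v')=1+\out_S(v),\qquad
\ell_S(w_j)<\ell_S(v)\ \text{ for all }j.
\end{equation}

Suppose that $H-D$ has no path on $L$ vertices, and mark $S=D$. By~\eqref{eq:gadget} and induction, for each $v\in V_H\setminus D$ the value $\out_S(v)$ is the largest number of vertices on a path of $H-D$ ending at $v$. Thus $\out_S\le L-1$ on all of $V_H$, and by~\eqref{eq:gadget} every level in $G$ is at most $L$. Hence $\OPT\le\dvd(H)$.

Conversely, let $S$ be feasible, and let $D$ be the set of $v\in V_H$ whose gadget meets $S$. The gadgets are disjoint, so $|D|\le|S|$. If $v_1\dots v_L$ were a path of $H-D$, then its gadgets would be unmarked, and~\eqref{eq:gadget} would give $\out_S(v_j)=\ell_S(v_j)\ge j$ for $j=1,\dots,L$. Then $\ell_S(v_L')\ge L+1$, a contradiction. Hence $\dvd(H)\le\OPT$.
\end{proof}

\appendix
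\section{Comparison with the Path LP}\label{app}

In~\cite{BLMZ}, a path is \emph{interesting} if its endpoints are red and it has exactly $L+1$ red vertices. For $x\in[0,1]^V$, let $x(p)$ be the sum of $x_u$ over the vertices $u$ of a path $p$ other than the last one. The path LP minimizes $\sum_vx_v$ subject to $x(p)\ge1$ for every interesting path $p$. We show that the output of Algorithm~\ref{alg} satisfies $|S|\le L\sum_vx_v$ for every such $x$.

Let $r(p)$ be the number of red vertices of $p$, and define
\[
a^*_v=\max_{p\text{ ending at }v}\bigl(r(p)-L\,x(p)\bigr),\qquad b^*_v=\max(0,\;a^*_v-Lx_v).
\]
The one-vertex path gives $a^*_v\ge r_v\ge0$, and extending a path by an edge $(u,v)$ gives $a^*_v\ge a^*_u-Lx_u+r_v$. Hence $a^*_v\ge b^*_u+r_v$ and $0\le b^*_v\le a^*_v$. Cutting a path $p$ at its red vertices numbered $1,L+1,2L+1,\dots$ gives at least $r(p)/L-1$ interesting subpaths, so $x(p)\ge r(p)/L-1$ and $a^*_v\le L$. Thus $(a^*,b^*)$ satisfies the constraints of our LP. Since $a^*_v-b^*_v\le Lx_v$, we get $|S|\le\sum_v(a^*_v-b^*_v)\le L\sum_vx_v$ as in Section~\ref{sec:analysis}.\qed

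\end{document}
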